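\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\med}{\mathrm{med}}
\renewcommand{\epsilon}{\varepsilon}
\setlist[enumerate]{label=\textup{(\alph*)},topsep=3pt,itemsep=0pt}

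\begin{document}

\title{Lebesgue's convergence theorems for functions\\ with values in a Riesz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Archimedean Riesz spaces with a strictly positive functional for which the monotone convergence theorem holds with respect to pointwise order convergence: the Dedekind completion has to carry a strictly positive functional that commutes with integration. Among separable normed Riesz spaces these are exactly the order dense Riesz subspaces of $L^1$-spaces. Without separability the same description is equivalent to the non-existence of medial limits, and is therefore independent of ZFC. So is the corresponding characterization of von Neumann algebras. Under stronger axioms, Lebesgue's theorem characterizes the spaces of measurable functions among all Archimedean Riesz spaces with the countable sup property.

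\bigskip\noindent
{\it Key words and phrases.} Riesz space, Daniell integral, order convergence, medial limit, measure algebra, monotone complete $C^*$-algebra.
\end{abstract}

\section{Introduction}

Let $E$ be a partially ordered vector space and let $\varphi$ be the elementary integral on the simple $E$-valued functions on a measure space. An extension of $\varphi$ can satisfy Lebesgue's convergence theorems, with pointwise order convergence, only if the simple functions satisfy Daniell's condition
\begin{equation}\tag{D}\label{D}
h_n(x)\downarrow 0 \text{ for every } x \quad\Longrightarrow\quad \varphi(h_n)\downarrow 0 .
\end{equation}
This condition can fail, as Jeurnink \cite[Example II.2.4]{Je} showed. Van Rooij and van Zuijlen \cite[11.3]{RZ} regard it as too restrictive, and construct their integral without it. Jiang, van der Walt and Wortel \cite{JWW}, following Wickstead \cite{Wi}, make it a hypothesis. Mali\v{c}k\'y \cite{Ma} gave a necessary and sufficient condition for it in the setting of inner regular measures.

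The standard way to verify \eqref{D} is to apply order continuous functionals and use the scalar theorem (see \cite[\S4]{JWW}). This works if $E$ is itself a space of measurable functions. We ask whether there are other Riesz spaces in which Lebesgue's theorems hold. Some countability assumption is needed to exclude degenerate examples (see \ref{obs:distributive}). We mostly assume that $E$ has a strictly positive functional, which is the case for every separable normed Riesz space.

In \S\ref{sec:daniell} we show that for Dedekind complete $E$ the validity of \eqref{D} on all measure spaces yields an integral with the monotone and dominated convergence theorems. \S\ref{sec:medial} contains the main construction. Every positive functional has a largest part that commutes with integration, and this part is given by an explicit formula. It follows that \emph{a Riesz space with a strictly positive functional satisfies \eqref{D} on all measure spaces if and only if its Dedekind completion has a strictly positive functional that commutes with integration} (Theorem \ref{thm:main}). In \S\ref{sec:separable} we deduce that \emph{the separable normed Riesz spaces with this property are precisely the order dense Riesz subspaces of $L^1$-spaces}.

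In \S\ref{sec:limits} we prove that \emph{separability can be weakened to the existence of a strictly positive functional if and only if there is no medial limit}. Medial limits exist under the continuum hypothesis (Mokobodzki, see \cite{Me}), and consistently they do not exist (Larson \cite{La}). Thus our question cannot be decided in ZFC. In \S\ref{sec:ccc} we treat all spaces with the countable sup property, under two further axioms. In \S\ref{sec:cstar} we turn to spaces that are not lattices and prove the equivalence of \S\ref{sec:limits} for monotone complete $C^*$-algebras.

The closest earlier results concern Fubini's theorem for $\sigma$-ideals. Christensen \cite{Ch} proved that it fails between Lebesgue measure and a pathological submeasure. Farah and Zapletal \cite{FZ} extended this to all suitably definable ccc $\sigma$-ideals that are nowhere the null ideal of a measure. For separable Banach lattices, Theorem \ref{thm:separable} is a close relative of their result. Our proofs use neither definability nor forcing. Theorem \ref{thm:example} shows that without definability there may be Boolean algebras with a strictly positive finitely additive measure that have the Fubini property and are not even weakly distributive.

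\section{Some Notation}

We put $\N=\{1,2,\dots\}$. All Riesz spaces are Archimedean, and $\hat E$ denotes the Dedekind completion of $E$. For $u\in E^+$ we write $E_u$ for the ideal generated by $u$. Functionals are linear. A Riesz subspace $E$ of $F$ is \emph{order dense} if every $f>0$ in $F$ majorizes some $e>0$ in $E$; infima in $E$ are then infima in $F$. By a \emph{space of measurable functions} we mean a Riesz space isomorphic to an order dense Riesz subspace of $L^0(\nu)$ for a semi-finite measure $\nu$. A Riesz space has the \emph{countable sup property} if every order bounded disjoint family of non-zero elements is countable.

\begin{observation}\label{obs:riesz}
We use the following standard facts (see \cite{AB,LZ,Za}).
\begin{enumerate}
\item A strictly positive functional on $E$ extends to a strictly positive functional on $\hat E$. Its existence implies the countable sup property.
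\item If $E$ has the countable sup property, then so has $\hat E$, every element of $\hat E$ is the infimum of a decreasing sequence in $E$, and positive $\sigma$-order continuous functionals are order continuous.
\item For a positive functional $\psi$ the formula
\[
\psi_c(u)=\inf\{\textstyle\sup_j\psi(u_j): 0\le u_j\uparrow u\}\qquad(u\in E^+)
\]
defines a positive $\sigma$-order continuous functional.
\item A Dedekind complete Riesz space with a strictly positive order continuous functional is isomorphic to an order dense ideal of an $L^1$-space.
\end{enumerate}
\end{observation}

Measure spaces on which we integrate $E$-valued functions are complete and $\sigma$-finite; in particular, products of probability spaces are completed. A function is \emph{simple} if it has the form $h=\sum_{i=1}^k a_i\1_{A_i}$ with $a_i\in E$ and $\mu(A_i)<\infty$, and then $\varphi(h)=\sum_i\mu(A_i)a_i$. For $N\subset X\times T$ we write $N_x\subset T$ and $N^t\subset X$ for the sections.

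\begin{observation}\label{obs:lower}
For a bounded real function $g$ on a probability space $(X,\cA,\mu)$, let $\int_*g\D\mu$ and $\int^*g\D\mu$ be the lower and upper integrals. The lower integral is superadditive, and $g$ is measurable if the two agree.
\begin{enumerate}
\item On a product, Fubini's theorem applied to measurable minorants gives
\[
\int_* g\D(\mu\otimes\nu)\le\int_*\Big(\int_* g(x,y)\D\nu(y)\Big)\D\mu(x).
\]
\item A set $Y\subset X$ of outer measure $1$ is a probability space under $A\cap Y\mapsto\mu(A)$. Restriction to $Y$ does not change the integrals of measurable functions.
\item Let $h\le g$ be measurable with $\int h\D\mu=\int_*g\D\mu$, and let $\epsilon>0$. Then $\{g\le h+\epsilon\}$ has outer measure $1$, since otherwise $h$ could be increased on a set of positive measure.
\end{enumerate}
\end{observation}

\section{The Daniell property}\label{sec:daniell}

\begin{definition}
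A partially ordered vector space $E$ has the \emph{Daniell property} if \eqref{D} holds for all sequences of simple $E$-valued functions on all measure spaces.
\end{definition}

It suffices to consider probability spaces, and ``every $x$'' may be replaced by ``almost every $x$''.

\begin{observation}\label{obs:elementary}
\begin{enumerate}
\item Every space of measurable functions has the Daniell property. Indeed, let $h_n\downarrow0$ pointwise and let $u$ majorize the values of $h_1$. If $\nu(B)<\infty$ and $u$ is bounded on $B$, then $\int_B h_n(x)\D\nu\downarrow0$ for every $x$, whence $\int_B\varphi(h_n)\D\nu\downarrow0$. As $\nu$ is semi-finite, $\varphi(h_n)\downarrow0$.
\item If a Riesz space $E$ has the countable sup property and the Daniell property, then $\hat E$ has the Daniell property. Indeed, let $h_n\downarrow0$ be simple and $\hat E$-valued. Choose simple $E$-valued $h_{nk}\downarrow_k h_n$ and put $g_n=h_{1n}\wedge\dots\wedge h_{nn}$. Then $h_n\le g_n\downarrow0$ pointwise, so $\varphi(h_n)\le\varphi(g_n)\downarrow0$.
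\end{enumerate}
\end{observation}

\textbf{\emph{In the rest of this section $E$ is a Dedekind complete Riesz space, given as an ideal in the space of real measurable functions on a measurable space $(T,\Sigma)$ modulo a $\sigma$-ideal $\cN\subset\Sigma$.}}

Such a representation always exists. By the Maeda--Ogasawara theorem one may take for $T$ the Stone space of the algebra of bands, for $\Sigma$ the Borel sets and for $\cN$ the meagre ones. For $E=\ell^\infty$ we always take $T=\N$ and $\cN=\{\emptyset\}$. Sets in $\cN$ are called \emph{negligible}. Countable suprema and infima in $E$ are computed pointwise, up to negligible sets. We use the same letter for an element of $E$ and a function representing it; positive elements are represented by positive functions.

\begin{definition}
A \emph{kernel} on a measure space $(X,\cA,\mu)$ is an $\cA\otimes\Sigma$-measurable function $F:X\times T\to\R$. We write
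\[
F_x=F(x,\cdot),\qquad (\mu F)(t)=\int F(x,t)\D\mu(x),
\]
the latter wherever it is defined. We call $F$ \emph{bounded} if there is a $u\in E^+$ with $|F(x,t)|\le u(t)$ for all $x$ and $t$.
\end{definition}

We will show that the Daniell property implies a Fubini theorem for kernels. For this we need the regularity of measures, with a parameter.

\begin{lemma}\label{lem:regular}
Let $\lambda$ be a Borel probability measure on $\Delta=\{0,1\}^\N$. Let $\cR$ be the algebra of finite unions of sets $C\times B$ with $C\subset\Delta$ clopen and $B\in\Sigma$. For every $N$ in the $\sigma$-algebra generated by $\cR$ and every $\epsilon>0$ there are $K_1\supset K_2\supset\cdots$ in $\cR$ whose intersection $K$ satisfies
\[
K\subset N,\qquad \lambda(N^t\setminus K^t)\le\epsilon\quad(t\in T).
\]
\end{lemma}
\begin{proof}
Call countable unions of members of $\cR$ open, and their complements closed. Consider the sets $N$ that, for each $\epsilon>0$, lie between a closed $K$ and an open $U$ with $\lambda(U^t\setminus K^t)\le\epsilon$ for all $t$. They include $\cR$ and are stable under complements. It remains to treat a countable union $\bigcup_iN_i$.

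Choose $K_i\subset N_i\subset U_i$ with error $2^{-i-1}\epsilon$. Let $k(t)$ be the least $k$ for which $\lambda(\bigcup_iK_i^t\setminus\bigcup_{i\le k}K_i^t)\le\epsilon/2$; this is a measurable function of $t$. The set $K$ with sections $K^t=\bigcup_{i\le k(t)}K_i^t$ is closed, because its complement is the union over $l$ of the open sets $(\Delta\times\{k=l\})\setminus\bigcup_{i\le l}K_i$. Now use $K$ and $U=\bigcup_iU_i$.
\end{proof}

\begin{lemma}\label{lem:fubini}
Suppose $E$ has the Daniell property. Let $F$ be a kernel with $\mu|F|\in E$. If $F_x=0$ in $E$ for almost every $x$, then $\mu|F|=0$ in $E$.
\end{lemma}
\begin{proof}
We may assume $\mu\neq0$. Let $\mu'$ be a probability measure with the same null sets as $\mu$. Put $u=\mu|F|$ and $N=\{F\ne0\}$. Only countably many members of $\cA$ are involved in generating $N$. Hence there are a measurable $\pi:X\to\Delta$ and a set $N'$ in the $\sigma$-algebra generated by $\cR$ with $N=\{(x,t):(\pi(x),t)\in N'\}$.

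Apply Lemma \ref{lem:regular} to $N'$, to the image $\lambda$ of $\mu'$ and to an $\epsilon>0$. The functions $h_n(x)=u\,\1_{K_n}(\pi(x),\cdot)$ are simple for $\mu'$ and decrease. Moreover $\inf_nh_n(x)\le u\1_{N_x}=0$ for almost every $x$. So their integrals, which are the functions $t\mapsto u(t)\lambda(K_n^t)$, decrease to $0$ in $E$. Consequently $u(t)\mu'(N^t)\le\epsilon u(t)$ outside a negligible set. Letting $\epsilon\to0$ along a sequence we find that, outside a negligible set, $u(t)=0$ or $\mu(N^t)=0$. The second alternative implies the first.
\end{proof}

The next lemma is the form in which we will apply the Daniell property.

\begin{lemma}\label{lem:test}
Suppose $E$ has the Daniell property, and let $u\in E^+$. For $n\in\N$ let $(Y_n,\cB_n,\nu_n)$ be a probability space and $D_n\in\cB_n\otimes\Sigma$. Assume:
\begin{enumerate}
\item $\nu_n(D_n^t)\ge1-2^{-n-1}$ for all $t\in\{u>0\}$ outside a negligible set;
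\item $\{u>0\}\cap\bigcap_n(D_n)_{y_n}$ is negligible for almost every $(y_n)\in\prod_nY_n$.
\end{enumerate}
Then $u=0$.
\end{lemma}
\begin{proof}
The kernel $u(t)\prod_n\1_{D_n}(y_n,t)$ on $\prod_nY_n$ has integral at least $u/2$ by (a). Its integral is $0$ by (b) and Lemma \ref{lem:fubini}.
\end{proof}

Call a kernel $F$ \emph{integrable} if $\mu|F|\in E$ and $F$ vanishes outside $X\times\bigcup_k\{u_k>0\}$ for some sequence $(u_k)$ in $E^+$. Let $\cL$ be the set of all $f:X\to E$ for which there is an integrable kernel $F$ with $f(x)=F_x$ for almost every $x$. It is a Riesz subspace of $E^X$ containing the simple functions.

\begin{theorem}\label{thm:extension}
Suppose $E$ has the Daniell property. Then $\overline\varphi(f)=\mu F$ defines a positive linear extension $\overline\varphi:\cL\to E$ of $\varphi$. Let $f_n\in\cL$ and $f:X\to E$.
\begin{enumerate}
\item If $f_n(x)\uparrow f(x)$ almost everywhere and the sequence $(\overline\varphi(f_n))$ is order bounded, then $f\in\cL$ and $\overline\varphi(f_n)\uparrow\overline\varphi(f)$.
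\item If $|f_n|\le g\in\cL$ and $f_n(x)\to f(x)$ in order almost everywhere, then $f\in\cL$ and $\overline\varphi(f_n)\to\overline\varphi(f)$ in order.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fubini}, $\mu F$ does not depend on the choice of $F$. Linearity and positivity follow.

(a) Subtracting $f_1$ and taking finite suprema, we may assume that the $f_n$ have kernels with $0\le F_1\le F_2\le\cdots$ everywhere. Let $G=\sup_nF_n$. Then $\mu G=\sup_n\mu F_n$ belongs to $E$. The kernel $F=G\1_{\{G<\infty\}}$ satisfies $\mu F=\mu G$ wherever $\mu G$ is finite, and $F_x=f(x)$ for almost every $x$.

(b) By (a), the functions $\inf_{k\ge n}f_k$ and $\sup_{k\ge n}f_k$ belong to $\cL$. Apply (a) once more to these two monotone sequences.
\end{proof}

\section{Medial functionals}\label{sec:medial}

\textbf{\emph{Up to Theorem \ref{thm:main}, $E$ is Dedekind complete and represented as in \S\ref{sec:daniell}, and $\psi$ is a positive functional on $E$.}}

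\begin{definition}
A positive functional $\rho$ on $E$ is \emph{medial} if for every bounded kernel $F$ on every probability space the function $x\mapsto\rho(F_x)$ is measurable and
\[
\int\rho(F_x)\D\mu(x)=\rho(\mu F).
\]
A \emph{medial limit} is a medial functional $m$ on $\ell^\infty$ with $m(\1)=1$ that vanishes on $c_0$.
\end{definition}

Thus a medial limit commutes with the integration of uniformly bounded sequences of measurable functions. This is the classical notion (see \cite{Me} and \cite[\S538]{Fr5}).

\begin{definition}
A \emph{weight} is a uniformly bounded kernel $M:Y\times T\to[0,\infty)$ on a probability space $(Y,\cB,\nu)$ with $(\nu M)(t)=1$ for all $t$. For $u\in E^+$ the products $M_yu$ belong to $E$, and we put
\begin{equation}\label{eq:med}
\psi_\med(u)=\inf\int_*\psi(M_yu)\D\nu(y),
\end{equation}
the infimum being taken over all weights on all probability spaces.
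\end{definition}

Formula \eqref{eq:med} is modelled on \ref{obs:riesz}(c). The following theorem is also reminiscent of the decomposition by Fremlin and Talagrand \cite{FT} of an additive set function into a measurable and a purely non-measurable part. That decomposition refers to one fixed product measure.

\begin{theorem}\label{thm:part}
$\psi_\med$ extends to a medial functional on $E$. It is the largest medial functional majorized by $\psi$.
\end{theorem}
\begin{proof}
Write $\rho=\psi_\med$. It is positively homogeneous, and the weight $M=1$ shows that $0\le\rho\le\psi$ on $E^+$.

\emph{Step 1: $\rho$ is additive.} It is superadditive because the lower integral is. Let $u,v\in E^+$, and let $M$ and $M'$ be weights on $Y$ and $Y'$. Then
\[
M''(y,y',t)=\frac{M(y,t)u(t)+M'(y',t)v(t)}{u(t)+v(t)},
\]
read as $1$ where the denominator vanishes, is a weight on $Y\times Y'$. By \ref{obs:lower}(a),
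\[
\rho(u+v)\le\int_*\psi(M_yu)\D\nu(y)+\int_*\psi(M'_{y'}v)\D\nu'(y').
\]
So $\rho$ is subadditive too, and extends to a positive functional.

\emph{Step 2: for every bounded kernel $F\ge0$ on a probability space,}
\begin{equation}\label{eq:step2}
\rho(\mu F)\le\int_*\psi(F_x)\D\mu(x).
\end{equation}
Let $F\le u$ and $\epsilon>0$. Then $M=(F+\epsilon u)/(\mu F+\epsilon u)$, read as $1$ where $u$ vanishes, is a weight. Hence
\[
\rho(\mu F)\le\rho(\mu F+\epsilon u)\le\int_*\psi(F_x+\epsilon u)\D\mu(x)=\int_*\psi(F_x)\D\mu(x)+\epsilon\psi(u).
\]

\emph{Step 3: one weight serves a whole order interval.} Let $u\in E^+$ and $\epsilon>0$. Choose a weight $M$ with $\int_*\psi(M_yu)\D\nu\le\rho(u)+\epsilon$. For $0\le v\le u$, superadditivity of the lower integral gives
\[
\int_*\psi(M_yv)\D\nu+\rho(u-v)\le\int_*\psi(M_yv)\D\nu+\int_*\psi(M_y(u-v))\D\nu\le\rho(u)+\epsilon.
\]
By Step 1,
\begin{equation}\label{eq:step3}
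\int_*\psi(M_yv)\D\nu(y)\le\rho(v)+\epsilon\qquad(0\le v\le u).
\end{equation}

\emph{Step 4: $\rho$ is medial.} It suffices to consider kernels with $0\le F\le u$. Take $M$ as in Step 3. The bounded kernel $F(x,t)M(y,t)$ on $X\times Y$ has integral $\mu F$. By \eqref{eq:step2}, \ref{obs:lower}(a) and \eqref{eq:step3},
\[
\rho(\mu F)\le\int_*\Big(\int_*\psi(M_yF_x)\D\nu(y)\Big)\D\mu(x)\le\int_*\rho(F_x)\D\mu(x)+\epsilon.
\]
Thus $\rho(\mu F)\le\int_*\rho(F_x)\D\mu$. The same inequality for $u-F$ reads $\int^*\rho(F_x)\D\mu\le\rho(\mu F)$. So $x\mapsto\rho(F_x)$ is measurable with integral $\rho(\mu F)$.

Finally, if $\theta\le\psi$ is medial, then $\theta(u)=\int\theta(M_yu)\D\nu\le\int_*\psi(M_yu)\D\nu$ for every weight $M$ and $u\in E^+$. Hence $\theta\le\rho$.
\end{proof}

\begin{lemma}\label{lem:sets}
Let $u\in E^+$, $\psi_\med(u)=0$ and $\epsilon>0$. Then there are a probability space $(Y,\cB,\nu)$ and a set $D\in\cB\otimes\Sigma$ with
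\[
\nu(D^t)\ge1-\epsilon\quad(t\in T),\qquad\psi(u\1_{D_y})\le\epsilon\quad(y\in Y).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:med} and \ref{obs:lower}(b),(c) there are a weight $M$ on a probability space $Z$ and a measurable function $g$ on $Z$ with integral at most $\epsilon^2/4$, such that $\psi(M_zu)\le g(z)$ for all $z$. For $y=(z_1,\dots,z_k)$ in $Y=Z^k$ put
\[
\overline M(y,t)=\frac1k\sum_{i=1}^kM(z_i,t),\qquad\overline g(y)=\frac1k\sum_{i=1}^kg(z_i),
\]
and let $D=\{(y,t):\overline M(y,t)\ge\frac12,\ \overline g(y)\le\frac\epsilon2\}$. If $D_y$ is not empty, then $\psi(u\1_{D_y})\le2\psi(\overline M_yu)\le2\overline g(y)\le\epsilon$. The inequalities of Chebyshev and Markov give $1-\nu(D^t)\le4\|M\|_\infty^2/k+\epsilon/2$ for all $t$. Take $k$ large.
\end{proof}

\begin{theorem}\label{thm:main}
Let $E$ be a Riesz space with a strictly positive functional. The following are equivalent.
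\begin{enumerate}
\item $E$ has the Daniell property.
\item For every strictly positive functional $\psi$ on $\hat E$, the functional $\psi_\med$ is strictly positive.
\item $\hat E$ has a strictly positive medial functional.
\item There is a strictly positive functional $\rho$ on $\hat E$ such that
\[
\rho\big(\inf_n\varphi(h_n)\big)=\int\rho\big(\inf_nh_n(x)\big)\D\mu(x)
\]
for every decreasing sequence of simple functions $h_n\ge0$ on a probability space, the infima being taken in $\hat E$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). By \ref{obs:elementary}(b), $\hat E$ has the Daniell property. Let $u\in\hat E^+$ and $\psi_\med(u)=0$. Take $Y_n$ and $D_n$ from Lemma \ref{lem:sets} with $\epsilon=2^{-n-1}$. For every $(y_n)\in\prod_nY_n$ the element $u\prod_n\1_{(D_n)_{y_n}}$ is annihilated by $\psi$, hence is $0$. By Lemma \ref{lem:test}, $u=0$.

(b)$\Rightarrow$(c) follows from \ref{obs:riesz}(a) and Theorem \ref{thm:part}.

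(c)$\Rightarrow$(d). Write $h_n=\sum_ia_i\1_{A_i}$ with $a_i\ge0$ and put $H_n(x,t)=\sum_ia_i(t)\1_{A_i}(x)$. The bounded kernel $F=\inf_nH_n$ satisfies $F_x=\inf_nh_n(x)$ and $\mu F=\inf_n\mu(H_1\wedge\dots\wedge H_n)=\inf_n\varphi(h_n)$. Apply the medial functional to $F$.

(d)$\Rightarrow$(a) is immediate.
\end{proof}

For general Dedekind complete $E$, a positive function may be nowhere zero and yet have integral $0$ in the sense of van Rooij and van Zuijlen \cite[Example 8.8]{RZ}. In the situation of Theorem \ref{thm:main} this does not happen. Moreover, $\cL$ contains the largest of their extensions of the simple functions, which they denote by $S_{VL}$.

\begin{corollary}
Let $E$ be Dedekind complete, with a strictly positive functional and the Daniell property. If $f\in\cL^+$ and $\overline\varphi(f)=0$, then $f=0$ almost everywhere. Furthermore, $S_{VL}\subset\cL$ and $\overline\varphi=\varphi_{VL}$ on $S_{VL}$.
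\end{corollary}
\begin{proof}
Let $F\ge0$ be an integrable kernel for $f$, with $(u_k)$ as in the definition. The bounded kernels $F\wedge u_k$ have integral $0$, also for a probability measure equivalent to $\mu$. A strictly positive medial functional shows that, for almost every $x$, $F_x\wedge u_k=0$ for all $k$. So $f=0$ almost everywhere.

A function $f$ in the vertical extension $S_V$ lies between an increasing and a decreasing sequence of simple functions whose integrals have a common limit. By Theorem \ref{thm:extension} the limits of these sequences are in $\cL$, and by the above they agree almost everywhere. So $f\in\cL$, with the same integral. For the lateral extension apply Theorem \ref{thm:extension}(a).
\end{proof}

\section{Separable spaces}\label{sec:separable}

\begin{theorem}\label{thm:separable}
For a separable normed Riesz space $E$, \textup{(a)} and \textup{(b)} below are equivalent. If $E$ is a Banach lattice, they are also equivalent to \textup{(c)}.
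\begin{enumerate}
\item $E$ has the Daniell property.
\item $E$ is Riesz isomorphic to an order dense Riesz subspace of an $L^1$-space.
\item \eqref{D} holds for Lebesgue measure on $[0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(b)$\Rightarrow$(a) is \ref{obs:elementary}(a), and (a)$\Rightarrow$(c) is trivial.

(a)$\Rightarrow$(b). A weighted sum of positive norming functionals for a dense sequence in $E^+$ is a continuous strictly positive functional on $E$. Extend it to $\hat E$ and let $\rho$ be the medial part of the extension. Then $\rho$ is strictly positive by Theorem \ref{thm:main}, and norm continuous on $E$. By \ref{obs:riesz} it suffices to prove that $\rho_c$ is strictly positive.

Let $u\in\hat E^+$ and $\rho_c(u)=0$. For each $n$ choose $0\le u_{nj}\uparrow_ju$ with $\rho(u_{nj})\le2^{-n-1}$. Let $r_n(t)$ be the least $j$ with $u_{nj}(t)\ge u(t)/2$, and $r_n(t)=1$ on the negligible set where there is no such $j$. Then
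\[
\rho(u\1_{\{r_n\le j\}})\le2^{-n}\qquad(j\in\N).
\]
Let $Y_n=\{0,1\}^\N$, with independent coordinates that equal $1$ with probability $p_n=2^{-n-1}$. For $e\in E$ with $0\le e\le u$ and $y\in Y_n$ put
\[
g_{n,e}(y)=\lim_{j\to\infty}\rho\big(e\,\1_{\{r_n>j\}}\,(y\circ r_n)\big).
\]
As $\rho$ is medial, $g_{n,e}$ is measurable with integral $p_n\lim_j\rho(e\1_{\{r_n>j\}})$. Its value does not change if finitely many coordinates of $y$ are changed. By the zero-one law it is constant almost everywhere, so that
\begin{equation}\label{eq:tail}
g_{n,e}(y)\ge p_n\big(\rho(e)-2^{-n}\big)
\end{equation}
for almost every $y$. We have $|g_{n,e}-g_{n,e'}|\le\rho(|e-e'|)$ everywhere. By separability there is therefore one null set in $Y_n$ outside which \eqref{eq:tail} holds for all $e\in E$ with $0\le e\le u$.

Let $D_n=\{(y,t):y(r_n(t))=0\}$; its sections $D_n^t$ have measure $1-2^{-n-1}$. Take each $y_n$ outside the null set just found, and put $v=u\prod_n\1_{(D_n)_{y_n}}$. If $e\in E$ and $0\le e\le v$, then $g_{n,e}(y_n)=0$ for all $n$. By \eqref{eq:tail}, $\rho(e)=0$, so $e=0$. Since $E$ is order dense in $\hat E$, we get $v=0$. Lemma \ref{lem:test} gives $u=0$.

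(c)$\Rightarrow$(a), for complete $E$. Let $h_n\downarrow0$ be simple functions on a probability space $X$. Let $Z$ be the product of the finite sets $h_n(X)$, and let $\lambda$ be the distribution of $\pi:x\mapsto(h_n(x))_n$ on $Z$. The set of $z\in Z$ for which some $e>0$ satisfies $e\le z_n$ for all $n$ is the projection of a Borel subset of the Polish space $Z\times E$. Hence $Z_0=\{z\in Z:z_n\downarrow0\}$ is coanalytic, and so $\lambda$-measurable. It contains $\pi(X)$, so $\lambda(Z_0)=1$. There is therefore a Borel map $[0,1]\to Z$ with values in $Z_0$ that carries Lebesgue measure to $\lambda$. Its coordinates are simple functions that decrease pointwise to $0$ and have integrals $\varphi(h_n)$. By (c), $\varphi(h_n)\downarrow0$.
\end{proof}

\section{The role of medial limits}\label{sec:limits}

\begin{lemma}\label{lem:nolimit}
Suppose there is no medial limit. Then every medial functional $\rho$ on a Dedekind complete Riesz space is $\sigma$-order continuous.
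\end{lemma}
\begin{proof}
Suppose $u_j\downarrow0$ and $\delta=\lim_j\rho(u_j)>0$. Choose representatives that decrease to $0$ everywhere. For $a\in\ell^\infty$ put
\[
m(a)=\frac1\delta\lim_{k\to\infty}\rho\Big(\sum_{j\ge k}a_j(u_j-u_{j+1})\Big);
\]
for $a\ge0$ the limit is decreasing, so it always exists. Then $m$ is a positive functional with $m(\1)=1$. It vanishes on finitely supported sequences, hence on $c_0$. If the $a_j$ are uniformly bounded measurable functions of $x$, then $\sum_{j\ge k}a_j(x)(u_j(t)-u_{j+1}(t))$ is a bounded kernel. By the mediality of $\rho$ and dominated convergence, $m$ is a medial limit.
\end{proof}

Conversely, from a medial limit we construct a space with the Daniell property that is far from being a space of measurable functions. We imitate the space of bounded harmonic functions of a Markov chain, with the medial limit as transition probability.

\begin{theorem}\label{thm:example}
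Suppose there is a medial limit $m$. Then there is a Dedekind complete AM-space $H\neq\{0\}$ with unit that has a strictly positive functional and the Daniell property, but no non-zero positive $\sigma$-order continuous functional.
\end{theorem}
\begin{proof}
Let $W$ be the countable set of all finite sequences in $\N$, and write $sj$ for the sequence $s$ followed by $j$. Define a positive operator $P$ on $\ell^\infty(W)$ by
\[
(Pf)(s)=m\big((f(sj))_{j\in\N}\big).
\]
Let $H=\{f\in\ell^\infty(W):Pf=f\}$, with the pointwise order. It is a closed subspace containing $\1$. Any summable family of numbers $c_s>0$ gives a strictly positive functional $f\mapsto\sum_sc_sf(s)$.

\emph{Step 1: the order structure.} Let $f\in\ell^\infty(W)$ and $Pf\le f$. For ordinals $\alpha$ define
\[
f^0=f,\qquad f^{\alpha+1}=Pf^\alpha,\qquad f^\alpha=\inf_{\beta<\alpha}f^\beta\ \text{ pointwise, if $\alpha$ is a limit.}
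\]
By induction $Pf^\alpha\le f^\alpha$, and every $h\in H$ with $h\le f$ satisfies $h\le f^\alpha$. In particular this applies to the constant $\inf f$. As $W$ is countable, the decreasing family $(f^\alpha)$ is constant from some countable ordinal on. Its final value $Qf$ is the largest element of $H$ below $f$.

If a non-empty subset of $H$ is bounded below, then its pointwise infimum $f$ satisfies $Pf\le f$, and $Qf$ is its infimum in $H$. Thus $H$ is a Dedekind complete Riesz space, and with the supremum norm it is an AM-space with unit $\1$.

\emph{Step 2: the Daniell property.} Let $h_n$ be simple functions on a probability space with $h_n(x)\downarrow0$ in $H$ for every $x$. Let $f_x$ be the pointwise infimum of the $h_n(x)$ and $f$ that of the $\varphi(h_n)$. We know that $Qf_x=0$ for all $x$ and have to prove $Qf=0$.

For every countable $\alpha$ and $s\in W$, the function $x\mapsto f_x^\alpha(s)$ is measurable and
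\begin{equation}\label{eq:transfinite}
\int f_x^\alpha(s)\D\mu(x)=f^\alpha(s).
\end{equation}
This follows by induction. For $\alpha=0$ and for limit ordinals use monotone convergence, and for successors use that $m$ is medial. Choose a countable $\alpha$ with $f^{\alpha+1}=f^\alpha$. Since $f_x^{\alpha+1}\le f_x^\alpha$ and $W$ is countable, \eqref{eq:transfinite} shows that $f_x^{\alpha+1}=f_x^\alpha$ for almost every $x$. For these $x$ we have $f_x^\alpha=Qf_x=0$. By \eqref{eq:transfinite} again, $Qf=f^\alpha=0$.

\emph{Step 3: functionals.} For $n,k\in\N$ let $a_{nk}$ be the indicator of the set of all $s\in W$ that have length at least $n$ and satisfy $s_n\le k$. As $m$ vanishes on $c_0$, $a_{nk}\in H$. An element of $H$ that is at least $1$ on all sequences of length at least $n$ is at least $1$ everywhere. Therefore, in $H$,
\begin{equation}\label{eq:notwd}
a_{nk}\uparrow_k\1\quad(n\in\N),\qquad\inf_na_{nk_n}=0\quad\text{for all }k_1,k_2,\ldots\in\N,
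\end{equation}
the last infimum being $0$ even pointwise. Let $\theta$ be a positive $\sigma$-order continuous functional and $\epsilon>0$. Choose $k_n$ with $\theta(\1-a_{nk_n})\le2^{-n}\epsilon$, and let $b_l=a_{1k_1}\wedge\dots\wedge a_{lk_l}$ in $H$. Then $b_l\downarrow0$ and $\theta(\1-b_l)\le\epsilon$. So $\theta(\1)\le\epsilon$, and $\theta=0$.
\end{proof}

\begin{theorem}\label{thm:equivalence}
The following statements are equivalent.
\begin{enumerate}
\item There is no medial limit.
\item A Riesz space with a strictly positive functional has the Daniell property if and only if it is isomorphic to an order dense Riesz subspace of an $L^1$-space.
\end{enumerate}
Consequently, if ZFC is consistent, then \textup{(b)} is independent of ZFC.
\end{theorem}
\begin{proof}
Assume (a), and let $E$ have a strictly positive functional and the Daniell property. By Theorem \ref{thm:main} and Lemma \ref{lem:nolimit}, $\hat E$ has a strictly positive $\sigma$-order continuous functional. Now \ref{obs:riesz} gives the embedding. The other half of (b) is \ref{obs:elementary}(a).

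If (a) fails, the space $H$ of Theorem \ref{thm:example} refutes (b), since the integral is order continuous on every order dense Riesz subspace of an $L^1$-space.

Medial limits exist under the continuum hypothesis \cite{Me}. They do not exist under the filter dichotomy, which is consistent with ZFC \cite{La}.
\end{proof}

\section{Spaces with the countable sup property}\label{sec:ccc}

Without a strictly positive functional the method of \S\ref{sec:medial} is not available. We use instead the inequality $\mathfrak u<\mathfrak g$ between cardinal invariants, which implies the filter dichotomy, and the P-ideal dichotomy PID.

\begin{observation}\label{obs:axioms}
Only the following consequences of these axioms are needed. For a family $\cD$ of subsets of $\N$ and $f:\N\to\N$, write $f(\cD)=\{A:f^{-1}(A)\in\cD\}$. A \emph{P-point} is a non-principal ultrafilter $\cU$ such that for all $A_1,A_2,\ldots\in\cU$ there is an $A\in\cU$ with every $A\setminus A_n$ finite.
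\begin{enumerate}
\item Assume $\mathfrak u<\mathfrak g$. Let $\cD$ be a non-empty family of infinite sets, closed under supersets and finite changes. Then for some finite-to-one $f$ the family $f(\cD)$ is the cofinite filter, a non-principal ultrafilter, or the family of all infinite sets. Moreover, every non-principal ultrafilter has a finite-to-one image that is a P-point. (See \cite{Lf} and \cite[\S9]{Bl}.)
\item Assume PID. Every weakly distributive ccc complete Boolean algebra carries a strictly positive \emph{Maharam submeasure}: a monotone subadditive function $\tau$ that vanishes only at $0$ and satisfies $\tau(b_n)\to0$ whenever $b_n\downarrow0$. (See \cite{BJP,Ve}.)
\end{enumerate}
\end{observation}

\textbf{\emph{In the next two lemmas $E$ is Dedekind complete, represented as in \S\ref{sec:daniell}, with the countable sup property and the Daniell property, and $u\in E$, $u>0$.}}

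Let $\fB_u$ be the algebra of measurable subsets of $\{u>0\}$ modulo $\cN$. It is ccc and complete. Its weak distributivity means: for every non-negligible measurable $B\subset\{u>0\}$ and all measurable $r_1,r_2,\ldots:T\to\N$ there is a $g\in\N^\N$ such that $\{t\in B:r_n(t)\le g(n)\text{ for all }n\}$ is not negligible.

\begin{lemma}\label{lem:wd}
If $\mathfrak u<\mathfrak g$, then $\fB_u$ is weakly distributive.
\end{lemma}
\begin{proof}
Suppose $B$ and $(r_n)$ form a counterexample. For $A\subset\N$ and $g\in\N^\N$ put
\[
B(A,g)=\{t\in B:\text{for each $n$, }\ r_n(t)\le g(n)\text{ or }r_n(t)\in A\}.
\]
Let $\cD$ consist of the sets $A$ for which some $B(A,g)$ is not negligible. It contains $\N$ and is closed under supersets and finite changes. If $A\cap A'\subset\{1,\dots,k\}$, then on $B(A,g)\cap B(A',g')$ we have $r_n\le\max\{g(n),g'(n),k\}$ for all $n$, so this intersection is negligible. Hence $\cD$ contains no finite set and, $\fB_u$ being ccc, no uncountable almost disjoint family. So no finite-to-one image of $\cD$ is the family of all infinite sets. By \ref{obs:axioms}(a) there are a finite-to-one $f$ and a P-point $\cU$ with $f(\cD)\subset\cU$.

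We now use Sierpi\'nski's argument for the non-measurability of ultrafilters. Let $G_n$ be the cyclic group of order $2^{n+1}$, give $G_n^\N$ its Haar measure, and let
\[
Y_n=\big\{y\in G_n^\N:\{j:y(j)=0\}\in\cU\big\}.
\]
The finitely many translates of $Y_n$ by constant sequences cover $G_n^\N$, and $Y_n$ is invariant under finite changes. By the zero-one law it has outer measure $1$. Regard it as a probability space, and let $D_n=\{(y,t)\in Y_n\times T:y(f(r_n(t)))\ne0\}$. Each $D_n^t$ has measure $1-2^{-n-1}$.

Let $(y_n)\in\prod_nY_n$ and $A_n=\{j:y_n(j)=0\}$. Choose $A\in\cU$ with all $A\setminus A_n$ finite, and let $g(n)$ be an upper bound for $f^{-1}(A\setminus A_n)$. Then
\[
B\cap\bigcap_n(D_n)_{y_n}\subset B\big(f^{-1}(\N\setminus A),g\big).
\]
The right side is negligible, because $\N\setminus A\notin f(\cD)$. Lemma \ref{lem:test} gives $u\1_B=0$, a contradiction.
\end{proof}

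The next lemma is essentially Christensen's theorem \cite{Ch}; see also \cite{FZ}.

\begin{lemma}\label{lem:christensen}
If $\fB_u$ carries a strictly positive Maharam submeasure $\tau$, then $E_u$ has a non-zero positive order continuous functional.
\end{lemma}
\begin{proof}
For $\delta>0$ let $C_\delta$ be the convex hull of $\{u\1_B:\tau(B)\le\delta\}$. Suppose that for every $n$ and $\delta=2^{-n-1}$ some convex combination $\sum_ip_iu\1_{B_i}$ with all $\tau(B_i)\le\delta$ majorizes $(1-\delta)u$. Let $Y_n$ be its finite index set with the masses $p_i$, and $D_n=\bigcup_i\{i\}\times B_i$. Every set $\bigcap_n(D_n)_{y_n}$ has submeasure $0$, so Lemma \ref{lem:test} gives $u=0$, a contradiction.

Thus for some $\delta$ the set $C_\delta$ misses $(1-\delta)u+E_u^+$, which has interior points for the order unit norm. Separation yields a positive functional $\theta$ on $E_u$ with $\theta(u)=1$ and $\theta\le1-\delta$ on $C_\delta$. Let $0\le u_j\uparrow u$. For large $j$ the set $B=\{u_j<u/2\}$ has $\tau(B)\le\delta$, and then $\theta(u_j)\ge\frac12\theta(u-u\1_B)\ge\delta/2$. So $\theta_c(u)\ge\delta/2$, and $\theta_c$ is the desired functional.
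\end{proof}

\begin{theorem}\label{thm:ccc}
Assume $\mathfrak u<\mathfrak g$ and PID. A Riesz space with the countable sup property has the Daniell property if and only if it is a space of measurable functions.
\end{theorem}
\begin{proof}
By \ref{obs:elementary} we only have to consider a Dedekind complete $E$ with the Daniell property. Let $u>0$. By Lemma \ref{lem:wd}, \ref{obs:axioms}(b) and Lemma \ref{lem:christensen}, $E_u$ has a non-zero positive order continuous functional. This functional is strictly positive on its carrier. So $u$ majorizes some $v>0$ for which $E_v$ is isomorphic to $L^\infty(\nu)$ with $\nu$ a finite measure. Take a maximal disjoint family $(v_i)$ of elements of this kind, with measures $\nu_i$. The universal completion of $E$ is then $\prod_iL^0(\nu_i)$, which is $L^0$ of the direct sum of the $\nu_i$.
\end{proof}

In particular, under these axioms a complete Boolean algebra with Stone space $\Omega$ carries a strictly positive countably additive probability if and only if it is non-trivial, it is ccc, and $C(\Omega)$ has the Daniell property.

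\begin{remark}
The two axioms hold together in a standard kind of model. Start from the continuum hypothesis and a supercompact cardinal. Perform the usual countable support iteration for the proper forcing axiom, admitting at inaccessible stages only proper posets that add no reals, and using Miller forcing at the other stages. The posets of \cite{To} are admitted, which gives PID. P-points are preserved \cite{BS}, so $\mathfrak u=\aleph_1$. The Miller stages give $\mathfrak g=\aleph_2$, as in \cite[\S11.9]{Bl}. None of our proofs depends on this remark.
\end{remark}

\section{Functions with values in a \texorpdfstring{$C^*$}{C*}-algebra}\label{sec:cstar}

\textbf{\emph{In this section $A$ is a monotone complete $C^*$-algebra with a faithful state $\psi$. The ordering is that of its self-adjoint part $A_{sa}$.}}

If $A$ is a von Neumann algebra, then its normal states show that $A_{sa}$ has the Daniell property.

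\begin{theorem}
There is no medial limit if and only if every such $A$ for which $A_{sa}$ has the Daniell property is a von Neumann algebra.
\end{theorem}
\begin{proof}
If there is a medial limit, write the space $H$ of Theorem \ref{thm:example} as $C(\Omega)$. Its complexification is a counterexample.

Now assume that there is no medial limit and that $A_{sa}$ has the Daniell property. We use two basic facts \cite{SW}: if $a_j\downarrow0$ and $b\in A$, then $ba_jb^*\downarrow0$; and every non-zero positive element majorizes a positive multiple of a non-zero projection. The operator monotone function $w(t)=t/(1+t)$ will replace the lattice operations.

\emph{Step 1.} Let $\cH$ be the set of strong limits in $A^{**}$ of the sequences that satisfy $a_j\downarrow0$ in $A_{sa}$. It is a convex cone, invariant under $w$ and under $h\mapsto bhb^*$ for $b\in A$. The set $w(\cH)$ is upward directed, and its supremum $z$ in $A^{**}$ is the supremum of the support projections of the elements of $\cH$. This projection commutes with the unitaries of $A$, so it is central. Extend $\psi$ normally to $A^{**}$ and put $\psi_0(a)=\psi((1-z)a)$. Then $\psi_0$ is positive, and $\psi_0(a_j)\to0$ whenever $a_j\downarrow0$.

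\emph{Step 2: $\psi_0$ is faithful.} Suppose $p\in A$ is a projection with $\psi_0(p)=0$. Then $\psi(p)=\sup_{h\in\cH}\psi(p\,w(h)\,p)$. So for each $n$ there is a sequence
\[
p\ge a_{nj}\downarrow_j0,\qquad\psi(a_{nj})\ge\psi(p)-2^{-n}\quad(j\in\N).
\]
Let $d_{nj}=a_{nj}-a_{n,j+1}$. For $c\ge0$ in $\ell^\infty$ put $J_n(c)=\sup_k\sum_{j\le k}c_jd_{nj}$, and extend $J_n$ linearly. Then $m_n(c)=\lim_k\psi(J_n(c\1_{[k,\infty)}))$ is a positive functional on $\ell^\infty$ that vanishes on $c_0$, with $m_n\le\psi\circ J_n$ and $m_n(\1)\ge\psi(p)-2^{-n}$. By Theorem \ref{thm:part} its medial part is $0$, as otherwise it would be a multiple of a medial limit.

Apply Lemma \ref{lem:sets} to $\ell^\infty$, $m_n$, $u=\1$ and $\epsilon=4^{-n}/2$. Let $c_n:Y_n\times\N\to\{0,1\}$ be the indicator of the complement of the set obtained. Then for all $j\in\N$ and $y\in Y_n$
\begin{equation}\label{eq:cstar}
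\int c_n(\cdot,j)\D\nu_n\le\tfrac12\,4^{-n},\qquad\psi\big(J_n(c_n(y,\cdot))\big)\ge\psi(p)-2^{1-n}.
\end{equation}
On $\prod_nY_n$ define simple functions
\[
s_k(y)=w\Big(\sum_{n,j\le k}2^nc_n(y_n,j)\,d_{nj}\Big).
\]
They increase and are bounded by $p$; let $s(y)=\sup_ks_k(y)$. For $0\le b\le1$ we have $w(2^nb)\ge w(2^n)b$. Hence $s(y)\ge w(2^n)J_n(c_n(y_n,\cdot))$ for every $n$. By \eqref{eq:cstar}, $\psi(s(y))\ge\psi(p)$, so $s(y)=p$ for all $y$. The Daniell property gives $\varphi(s_k)\uparrow p$. On the other hand, $w(t)\le t$ and \eqref{eq:cstar} yield
\[
\varphi(s_k)\le\sum_{n\le k}2^n\cdot\tfrac12\,4^{-n}\sum_{j\le k}d_{nj}\le\tfrac12\,p.
\]
Thus $p=0$.

\emph{Step 3: $\psi_0$ is normal.} Let $\Lambda\subset A_{sa}$ be downward directed with infimum $0$, and let $\gamma=\inf\psi_0(\Lambda)$. Choose a decreasing sequence in $\Lambda$ along which $\psi_0$ tends to $\gamma$. Its infimum $b$ has $\psi_0(b)=\gamma$ by Step 1. Given $a\in\Lambda$, choose a second such sequence, termwise below the first and below $a$, with infimum $b'$. Then $b'\le b$ and $\psi_0(b')=\gamma$, so $b=b'\le a$ by Step 2. Hence $b=0$ and $\gamma=0$.

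A monotone complete $C^*$-algebra with a faithful normal positive functional is a von Neumann algebra, by Kadison's theorem \cite{Ka}.
\end{proof}

\section{Discussion}

We comment on the hypotheses.

\begin{observation}\label{obs:distributive}
Some countability assumption is necessary. Let $\Omega$ be the Stone space of an atomless $(\omega,\infty)$-distributive complete Boolean algebra; such algebras exist in ZFC. Any countably many elements of $C(\Omega)$ are simultaneously constant on each member of a family of clopen sets with dense union. On each of these sets \eqref{D} reduces to the scalar theorem. So $C(\Omega)$ has the Daniell property, although it is not a space of measurable functions. A Suslin tree provides an example that also has the countable sup property. Thus the conclusion of Theorem \ref{thm:ccc} implies both Suslin's hypothesis and the non-existence of medial limits. We do not know whether in that theorem $\mathfrak u<\mathfrak g$ can be weakened to the latter.
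\end{observation}

\begin{observation}
The customary hypothesis in extension theorems for measures and integrals with values in a Riesz space is weak $\sigma$-distributivity (see Wright \cite{Wr}). It does not imply the Daniell property: by Lemma \ref{lem:christensen}, the Maharam algebra of Talagrand \cite{Ta} gives a counterexample. Nor is it needed for Theorem \ref{thm:extension}. If there is a medial limit, that theorem applies to $H$, which by \eqref{eq:notwd} is not weakly $\sigma$-distributive.
\end{observation}

\begin{observation}
Lemmas \ref{lem:sets} and \ref{lem:wd} use probability spaces that are non-measurable subsets of other ones. Except in Theorem \ref{thm:separable}(c), we do not claim that it suffices to assume \eqref{D} for Lebesgue measure.
\end{observation}

\begin{observation}
For spaces that are not lattices, \ref{obs:elementary}(b) has no analogue. The polynomials of degree at most $2$ on $[0,1]$ form a finite-dimensional space with a closed cone, so they have the Daniell property. They have the same Dedekind completion as $C[0,1]$ (see \cite[Example 5.15]{RZ}). By Theorem \ref{thm:separable} neither $C[0,1]$ nor this completion has the Daniell property. A description of all partially ordered vector spaces with the Daniell property remains open.
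\end{observation}

\end{document}
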